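# Bounded cohomology of wreath products, local actions, and groups with commuting conjugates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogliolo proved that a permutational wreath product $\Gamma\wr_XA$ with infinite orbits is boundedly $n$-acyclic for semi-separable coefficients whenever the countable group $A$ is. We show that vanishing for separable dual coefficients of $A$ suffices, and that it determines the bounded cohomology of the wreath product up to degree $n+2$. The result holds for a much larger class of semidirect products. Its vanishing part has an analogue for duals of Banach spaces not containing $\ell^1$. Bounded acyclicity of $A$ with real coefficients does not suffice. We also prove that groups with commuting conjugates are boundedly acyclic in all degrees, for all of these coefficients.

## 1. Introduction

Groups are discrete. A Banach $G$-module is a real Banach space with a linear isometric action, and morphisms are bounded and equivariant. A dual module is the dual $V=E^*$ of a Banach module. A dual morphism is a weak-* continuous one. A dual module is *semi-separable* if it admits an injective dual morphism into a separable dual module [M2].

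### Previously known results

Monod [M3] proved that $H_b^k(\Gamma\wr\mathbb Z;V)=0$ for every group $\Gamma$, every $k\ge1$ and every semi-separable $V$. Campagnolo, Fournier-Facio, Lodha and Moraschini [CFLM1] proved vanishing with separable dual coefficients for $\Gamma\wr_XA=(\bigoplus_X\Gamma)\rtimes A$, when $A$ is amenable and has infinite orbits. For non-amenable $A$, the strongest result I know is the main theorem of [B].

> **Theorem (Bogliolo).** Let $A$ be a countable group and $X$ a countable $A$-set with infinite orbits. If $H_b^k(A;V)=0$ for $1\le k\le n$ and all semi-separable $V$, then the same holds for $\Gamma\wr_XA$.

Whether vanishing for separable dual modules implies vanishing for semi-separable ones is left open in [B, Question 2.3].

A group has *commuting conjugates* if every finitely generated subgroup commutes with one of its conjugates. Fournier-Facio and Lodha [FL] showed that this implies $H_b^2(G;\mathbb R)=0$. Vanishing in all degrees, with separable dual coefficients, is proved in [CFLM1] under the strictly stronger hypothesis of commuting *cyclic* conjugates. Whether commuting conjugates suffice is left open in [CFLM2, §4], even for real coefficients.

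### New results

**Definition.** An action of a group $A$ on a group $N$ by automorphisms is *local* if there are an $A$-set $I$ and a generating family $(s_i)_{i\in I}$ of $N$, with $a(s_i)=s_{ai}$, such that:

* every orbit in $I$ is countably infinite;
* for every $i\in I$ and every orbit $O\subset I$, the element $s_i$ commutes with $s_{i'}$ for all but finitely many $i'\in O$.

Neither $A$ nor $N$ has to be countable. The following actions are local.

1. The action on $\bigoplus_X\Gamma$, if the orbits in $X$ are countably infinite. Take $I=X\times\Gamma$.
2. Any action of a countably infinite group $A$ such that, for all $g,h\in N$, the elements $g$ and $a(h)$ commute for all but finitely many $a$. Take $I=A\times N$ and $s_{(a,g)}=a(g)$. This covers the large-scale commutative halo products of [GT] over infinite finitely generated groups. It also covers any group of compactly supported homeomorphisms normalised by a properly discontinuous action of $A$.
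3. The action on an Artin or Coxeter group induced by an action on a locally finite Coxeter diagram with countably infinite vertex orbits.
4. Any equivariant quotient of a local action.

We use two classes of Banach spaces:
$$\mathcal S=\{F: F^*\text{ is separable}\}\ \subset\ \mathcal R=\{F: F\text{ contains no isomorphic copy of }\ell^1\}.$$
Throughout, $\mathcal B$ denotes either class.

A dual module $V=E^*$ is a *$\mathcal B$-module* if there is an injective dual morphism $V\to F^*$ for some Banach module $F\in\mathcal B$. Equivalently, there is a morphism $j:F\to E$ with dense range. Thus the $\mathcal S$-modules are the semi-separable modules. The $\mathcal R$-modules also include all reflexive modules and, by [GM], the space of measures on any tame compact metrizable $G$-space, such as a circle.

A group $G$ is *$(\mathcal B,n)$-acyclic* if $H_b^k(G;F^*)=0$ for $1\le k\le n$ and all Banach $G$-modules $F\in\mathcal B$. Every group is $(\mathcal S,1)$-acyclic (see §2).

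**Theorem A.** *Let $A$ act locally on $N$, let $G=N\rtimes A$, and let $n\geq1$.*

1. *If $A$ is $(\mathcal S,n)$-acyclic, then for every semi-separable $G$-module $V$ the inflation*
$$H_b^k(A;V^N)\longrightarrow H_b^k(G;V)$$
*is bijective for $k\le n+2$ and injective for $k=n+3$. In particular, it is bijective for $k\le3$ with no acyclicity hypothesis on $A$.*
2. *The group $A$ is $(\mathcal B,n)$-acyclic if and only if $H_b^k(G;V)=0$ for $1\le k\le n$ and all $\mathcal B$-modules $V$.*

Either part contains Bogliolo's theorem. One ingredient answers her Question 2.3, degree by degree.

**Theorem B.** *Let $G$ be any group and $k\ge1$. If $H_b^k(G;F^*)=0$ for all Banach $G$-modules $F\in\mathcal B$, then $H_b^k(G;V)=0$ for all $\mathcal B$-modules $V$.*

The next result gives an obstruction in the first degree beyond the range of isomorphism.

**Theorem C.** *Let $A$ be $(\mathcal S,n)$-acyclic, let $X$ be a countable $A$-set with infinite orbits, and let $\Gamma$ be countable with $H_b^2(\Gamma;\mathbb R)\neq0$. Then $H_b^{n+1}(A;\ell^1(X))$ embeds in the cokernel of*
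$$H_b^{n+3}(A;\mathbb R)\to H_b^{n+3}(\Gamma\wr_XA;\mathbb R).$$
*Moreover, there are a finitely generated group $A$ and an infinite transitive $A$-set $X$ such that*
$$H_b^k(A;\mathbb R)=0\ \text{ for all }k\ge1,\qquad H_b^4(F_2\wr_XA;\mathbb R)\ne0 .$$

So for $n=1$ the range $n+2$ in Theorem A is sharp. I do not know whether it is sharp for every $n$. The example also shows that the hypothesis on $A$ cannot be reduced to real coefficients, even for a conclusion with real coefficients.

For amenable $A$, locality can be replaced by a much weaker condition. Recall that $N\le G$ is *co-amenable* if $G/N$ carries an invariant mean.

**Theorem D.** *Let $N\le G$. Suppose that for every finitely generated $H\le N$ there are $t_1,t_2,\ldots\in G$ such that the groups $t_iHt_i^{-1}$ commute pairwise. Then the restriction $H_b^k(G;V)\to H_b^k(N;V)$ is zero for all $k\ge1$ and all $\mathcal R$-modules $V$. If $N$ is co-amenable, then $H_b^k(G;V)=0$.*

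*In particular, a group with commuting conjugates has vanishing bounded cohomology in all positive degrees, for all $\mathcal R$-modules.*

This settles the question from [CFLM2]. It also enlarges the class of coefficients in Monod's theorem on $\Gamma\wr\mathbb Z$, and the new class is optimal in the following sense. If $G$ is countable and non-amenable, the module $\ell^1_0(G)$ of functions with sum zero is isomorphic to $\ell^1$ as a Banach space. By Johnson's theorem, $H_b^1(G;\ell^1_0(G)^*)\neq0$ [Fr, Ch. 3]. Hence $\mathcal R$ is the largest class of preduals, closed under isomorphisms and closed subspaces, for which vanishing holds for $F_2\wr\mathbb Z$.

Finally, we improve the applications in [B] to verbal wreath products.

**Corollary E.** *Let $X$ be an $A$-set with countably infinite orbits, let $W$ be a set of words containing a non-trivial word, and let $G^W=\Gamma\wr_X^WA$.*

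1. *If all groups satisfying the laws $W$ are amenable, then both conclusions of Theorem A hold for $G^W$, with $N$ the verbal product. This includes nilpotent and solvable laws and the exponents $2,3,4,6$.*
2. *For arbitrary $W$ and $A$, inflation gives $H_b^2(A;\mathbb R)\cong H_b^2(G^W;\mathbb R)$. Stable commutator length vanishes on $G^W$ if and only if it vanishes on $A$.*

The idea of combining an amenable action of the base group with a Bernoulli action of $A$ is Monod's [M3]. Its use for non-amenable $A$, through a spectral sequence, is Bogliolo's [B]. Their probability space $\Gamma^X$ depends on the base being a direct sum. We replace it by the law of a random infinite word (§4). The proof of Theorem D (§7) is independent of §§3–6.

## 2. Tools

Let $C_b^k(G;V)$ be the space of bounded equivariant maps $G^{k+1}\to V$, with the homogeneous differential $\delta$. If $V$ is dual, closed balls in this space are compact for the pointwise weak-* topology. We fix a free ultrafilter on $\mathbb N$ and write $\lim_m$ for weak-* limits along it.

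### Complexes of modules

Let $M^\bullet$ be a complex of Banach $G$-modules in degrees $\ge0$. Write $\mathbb H^*(G;M^\bullet)$ for the cohomology of the total complex of $C_b^p(G;M^q)$. Since $C_b^p(G;M)\cong\ell^\infty(G^p;M)$, the open mapping theorem shows that $C_b^p(G;-)$ preserves exact sequences. We use the following standard facts.

* **(H1)** Short exact sequences of complexes give long exact sequences. An exact sequence $0\to V\to M^0\to M^1\to\cdots$ gives a natural isomorphism $H_b^*(G;V)\cong\mathbb H^*(G;M^\bullet)$.
* **(H2)** If $H_b^p(G;M^q)=0$ whenever $p+q=k$, then $\mathbb H^k(G;M^\bullet)=0$.
* **(H3)** If $N\trianglelefteq G$ and $H_b^p(N;M^q)=0$ for all $p\ge1$ and $q\ge0$, then inflation $\mathbb H^*(G/N;(M^\bullet)^N)\to\mathbb H^*(G;M^\bullet)$ is an isomorphism.

For a single module, (H3) is the degenerate case of the Hochschild–Serre spectral sequence [M1, Ch. 12]. The general case follows by comparing the two double complexes for each fixed $q$.

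### Low degrees

Every countable group $H$ has an amenable space $B$ such that every equivariant measurable map from $B^2$ to a separable dual module is essentially constant [K]. For dual modules $V$ with separable predual, the complex $L^\infty_{w*,\mathrm{alt}}(B^{\bullet+1};V)^H$ computes $H_b^*(H;V)$ isometrically [BM]. If $V$ is semi-separable, the degree one term of this complex is zero. This gives the following known fact.

* **(L)** For $H$ countable and $V$ semi-separable, $H_b^1(H;V)=0$ and $H_b^2(H;V)$ is Hausdorff.

The next lemma is a form of the directed union argument in [FLM, CFLM1].

**Lemma 2.1.** *Let $G$ be the union of a family $\mathcal H$ of subgroups in which every countable subfamily has an upper bound. Let $V$ be a dual module and $k\ge1$. A class in $H_b^k(G;V)$ that restricts to zero on every $H\in\mathcal H$ is zero.*

*Proof.* Let $c$ represent the class, and let $m(H)$ be the infimum of the norms of the primitives of $c|_H$. The function $m$ is finite and monotone. It is bounded, since a sequence with $m(H_l)\to\infty$ could have no upper bound.

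Choose uniformly bounded primitives $b_H$ and extend them by zero. Take their pointwise weak-* limit along an ultrafilter containing all tails of $\mathcal H$. The limit is a bounded equivariant primitive of $c$, because each required identity involves only finitely many group elements. ∎

Applying this to the countable subgroups and using (L), we see that every group is $(\mathcal S,1)$-acyclic.

### Banach spaces

Both classes $\mathcal B$ are closed under isomorphisms, quotients and countable $c_0$-sums. For $\mathcal R$, the last assertion follows by a diagonal argument from Rosenthal's theorem [R]: $F\in\mathcal R$ if and only if every bounded sequence in $F$ has a weakly Cauchy subsequence.

If $\Omega$ is a standard probability space and $F\in\mathcal B$, then $L^2(\Omega;F)\in\mathcal B$. For $\mathcal S$ this holds because the dual is $L^2(\Omega;F^*)$ [DU, Ch. IV]. For $\mathcal R$ it is a theorem of Pisier [P].

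We also need a well-known consequence of Rosenthal's theorem.

**Lemma 2.2.** *Let $F\in\mathcal R$ and let $\Omega$ be a probability space. Every bounded operator $T:F\to L^\infty(\Omega)$ is compact as an operator into $L^2(\Omega)$.*

*Proof.* Identify $L^\infty(\Omega)$ with $C(Z)$ for a compact space $Z$, so that the probability becomes a Radon measure on $Z$. A bounded sequence in $F$ has a weakly Cauchy subsequence. Its image is uniformly bounded and converges pointwise on $Z$, hence converges in $L^2$. ∎

## 3. Coefficients

**Proof of Theorem B.** Let $V=E^*$, and let $j:F\to E$ have dense range, with $F\in\mathcal B$. Put $\iota=j^*$. Let $C\subset F^*$ be the image under $\iota$ of the closed unit ball of $V$. It is convex and weak-* compact.

Let $F_m$ be $F$ with the equivalent invariant norm $\|jf\|+\|f\|/m$. The closed unit ball of $F_m^*$ is
$$C_m=C+\tfrac1mB_{F^*},$$
since this set is convex, weak-* compact, and has that norm as its support function. The sets $C_m$ decrease, and their intersection is $C$.

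The $c_0$-sum $F_\infty$ of the $F_m$ lies in $\mathcal B$, so $H_b^k(G;F_\infty^*)=0$. By the open mapping theorem, there is $R$ such that every $k$-cocycle of norm at most $1$ with values in $F_\infty^*$ has a primitive of norm at most $R$. Each $F_m^*$ is the range of an equivariant contractive projection on $F_\infty^*$. Hence the same $R$ works for every $F_m^*$.

Let $c\in C_b^k(G;V)$ be a cocycle with $\|c\|\le1$. Then $\iota c$ takes values in $C\subset C_m$, so $\iota c=\delta b_m$ for a cochain $b_m$ with values in $RC_m$. The cochain $b=\lim_mb_m$ takes values in $\bigcap_mRC_m=RC$ and satisfies $\delta b=\iota c$. Therefore $\iota^{-1}b$ is a bounded equivariant primitive of $c$. ∎

Weak-* closed submodules of $\mathcal B$-modules are clearly $\mathcal B$-modules. We also need quotients. The following construction is in the spirit of [DFJP].

**Lemma 3.1.** *If $V$ is semi-separable and $V_0\subset V$ is a weak-\* closed submodule, then $V/V_0$ is semi-separable.*

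*Proof.* Write $V=E^*$, and let $j:F\to E$ have dense range, with $F^*$ separable. Then $V/V_0=E_0^*$, where $E_0\subset E$ is the annihilator of $V_0$. Choose a dense sequence $(e_l)$ in $E_0$ and vectors $f_{l,m}\in F$ with $\|e_l-jf_{l,m}\|\le m^{-2}$. Put
$$r_m=m\bigl(1+\max_{l\le m}\|f_{l,m}\|\bigr).$$
Let $F_0$ be the space of all $(e,(f_m))\in E_0\times F^{\mathbb N}$ such that
$$\bigl((f_m/r_m)_m,\ (m(e-jf_m))_m\bigr)\in c_0(F)\oplus_\infty c_0(E),$$
with the norm of this pair. The coordinates $e$ and $f_m$ are bounded linear functions of the pair, so $F_0$ is complete. It is a Banach module for the diagonal action. The morphism $(e,(f_m))\mapsto e$ has dense range in $E_0$, because its range contains every $e_l$.

It remains to show that $F_0^*$ is separable. By the Hahn–Banach theorem, it is the closed span of the functionals $\langle u,f_m\rangle$ with $u\in F^*$ and the functionals $\langle v,e-jf_m\rangle$ with $v\in E^*$. On the unit ball of $F_0$ we have
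$$|\langle v,e\rangle-\langle j^*v,f_m\rangle|\le\|v\|/m .$$
Thus $\langle v,e\rangle$ is a norm limit of functionals of the first kind. These therefore span a dense subspace of $F_0^*$, and that subspace is separable. ∎

## 4. A random infinite word

In this section $A$ acts locally on $N$, and $I$ is countable. Write $i\sim i'$ if $s_i$ and $s_{i'}$ do not commute. Consider the right-angled Artin group
$$\widetilde N=\langle\sigma_i\ (i\in I)\mid[\sigma_i,\sigma_{i'}]=1\text{ whenever }i\not\sim i'\rangle .$$
The group $A$ acts on $\widetilde N$. The map $\sigma_i\mapsto s_i$ defines an equivariant surjection $\pi:\widetilde N\to N$. Put $K=\ker\pi$ and $\widetilde G=\widetilde N\rtimes A$, so that $\widetilde G/K=G$.

For finite $S\subset I$, let $\widetilde N_S=\langle\sigma_i:i\in S\rangle$. Let $\rho_S:\widetilde N\to\widetilde N_S$ be the retraction that kills the other generators. Define
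$$Y=\Bigl\{(y_S)\in\prod_S\widetilde N_S:\ \rho_S(y_{S'})=y_S\text{ whenever }S\subset S'\Bigr\}.$$
This is a standard Borel space. The group $\widetilde G$ acts on it by
$$(gy)_S=\rho_S(g)\,y_S\quad(g\in\widetilde N),\qquad (ay)_{aS}=a(y_S)\quad(a\in A).$$

Choose finite sets $S_1\subset S_2\subset\cdots$ exhausting $I$, and define $\theta_m:Y\to N$ by $\theta_m(y)=\pi(y_{S_m})$. For each $g\in\widetilde N$ and all sufficiently large $m$,
$$\theta_m(gy)=\pi(g)\,\theta_m(y)\qquad\text{for all }y\in Y.\tag{1}$$

**Proposition 4.1.** *There is a probability measure $\mu$ on $Y$ such that:*

1. *$\mu$ is $A$-invariant;*
2. *$\mu$ is $\widetilde N$-quasi-invariant;*
3. *for every $r\ge1$, each function in $L^2(Y^r,\mu^r)$ with relatively compact $A$-orbit is constant.*

The construction resembles the graphical construction of interacting particle systems by Poisson clocks.

*Proof.* **Weights.** Enumerate the orbits in $I$ as $O_1,O_2,\ldots$. For $i\in O_k$, let $D(k,l)$ be the number of $i'\in O_l$ with $i'\sim i$. This number is finite and does not depend on the choice of $i$. For $i'\in O_l$ put
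$$p_{i'}=\frac{2^{-l}}{1+\max_{k\le l}D(k,l)}.$$
These weights are positive and $A$-invariant, and
$$\sum_{i'\sim i}p_{i'}<\infty\qquad\text{for every }i.\tag{2}$$

**The measure.** Independently for each $i$, choose a finite list $\omega_i$ as follows. Its length has the Poisson distribution with mean $p_i$. Its entries $(t,\varepsilon)$ are independent and uniform in $(0,1)\times\{\pm1\}$. We call $t$ the time of the entry. Let $(\Omega,\mathbb P)$ be the resulting product space. The group $A$ permutes the coordinates and preserves $\mathbb P$.

Almost surely all times are distinct. Define $y(\omega)_S$ as the product of the letters $\sigma_i^\varepsilon$, over all $i\in S$ and all entries $(t,\varepsilon)$ of $\omega_i$, written from left to right in order of increasing time. This gives an $A$-equivariant measurable map $\omega\mapsto y(\omega)\in Y$. Let $\mu$ be its law. Assertion 1 follows.

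**Quasi-invariance.** Fix $i$ and $\varepsilon$. Let $\omega^t$ be obtained from $\omega$ by appending $(t,\varepsilon)$ to $\omega_i$. Every list length has positive probability. Hence the image of $\mathbb P\times\mathrm{Leb}$ under $(\omega,t)\mapsto\omega^t$ is absolutely continuous with respect to $\mathbb P$.

By (2), the lists $\omega_{i'}$ with $i'\sim i$ almost surely have finitely many entries in total. Let $\tau(\omega)>0$ be the least of their times, or $1$ if there are none. If $t<\tau(\omega)$, the new letter commutes with every letter that precedes it. Thus
$$y(\omega^t)=\sigma_i^\varepsilon\,y(\omega)\qquad\text{for almost all }(\omega,t)\text{ with }t<\tau(\omega).$$
For a $\mu$-null Borel set $Z\subset Y$ we obtain
$$0=(\mathbb P\times\mathrm{Leb})\{y(\omega^t)\in Z\}\ \ge\ \int\tau(\omega)\,\mathbf 1_Z(\sigma_i^\varepsilon y(\omega))\,d\mathbb P(\omega).$$
Since $\tau>0$ almost surely, $\mu(\sigma_i^{-\varepsilon}Z)=0$. This proves assertion 2.

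**Compact orbits.** It suffices to prove assertion 3 on $\Omega^r$, which is again a product indexed by $I$. Let $\mathbb E_S$ be conditional expectation on the coordinates in $S$. Suppose that $\varphi\in L^2(\Omega^r)$ has relatively compact orbit, and let $\eta>0$.

The operators $\mathbb E_{S_m}$ converge to the identity uniformly on compact sets. So there is a finite $S$ with $\|a\varphi-\mathbb E_S(a\varphi)\|_2\le\eta$ for all $a\in A$. Equivalently, $\|\varphi-\mathbb E_{aS}\varphi\|_2\le\eta$ for all $a$.

All orbits in $I$ are infinite, so Neumann's lemma gives $a$ with $aS\cap S=\varnothing$. By independence, $\mathbb E_S\mathbb E_{aS}\varphi=\mathbb E\varphi$. Hence
$$\|\varphi-\mathbb E\varphi\|_2\le\|\varphi-\mathbb E_S\varphi\|_2+\|\mathbb E_S(\varphi-\mathbb E_{aS}\varphi)\|_2\le2\eta .$$
As $\eta$ is arbitrary, $\varphi$ is constant. ∎

## 5. Proof of Theorem A

Until Step 6, assume that $I$ is countable, and keep the notation of §4. Let $V=E^*$ be a $\mathcal B$-module for $G$. Choose $j:F\to E$ with dense range and $F\in\mathcal B$.

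### Step 1. A resolution

Put $\mathcal L^q=L^1(Y^{q+1};E)^*$. This is the space of bounded operators $E\to L^\infty(Y^{q+1})$. For separable $E$ it is the usual space $L^\infty_{w*}(Y^{q+1};V)$. We write its elements as $V$-valued functions. All formulas are understood to hold almost everywhere after pairing with each $e\in E$.

By quasi-invariance, $\mathcal L^q$ is a dual $\widetilde G$-module under $(gf)(y)=g\,f(g^{-1}y)$. Let $L^q\subset\mathcal L^q$ consist of the alternating functions that are $K$-invariant in each variable separately. It is weak-* closed and $\widetilde G$-invariant, and $K$ acts trivially on it. So it is a dual $G$-module.

With the homogeneous differential $d$, the sequence
$$0\to V\to L^0\to L^1\to\cdots$$
is exact. Indeed, integration over the first variable is a contracting homotopy. Note also that $d$ is weak-* continuous.

### Step 2. The modules $L^q$ are acyclic for $N$

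Let $c\in C_b^p(N;L^q)$ be a cocycle, with $p\ge1$. Define $b_m:N^p\to\mathcal L^q$ by
$$b_m(g_1,\dots,g_p)(y_0,\dots,y_q)=c(\theta_m(y_0),g_1,\dots,g_p)(y_0,\dots,y_q).$$
This is well defined because $\theta_m$ takes countably many values. We have $\|b_m\|\le\|c\|$, and the cocycle identity gives $\delta b_m=c$.

By (1), for each fixed $g\in\widetilde N$, the map $b_m$ is $g$-equivariant once $m$ is large. Likewise, for each fixed element of $K$, the values of $b_m$ are invariant under that element in each variable once $m$ is large. Therefore $b=\lim_mb_m$ is equivariant, its values are $K$-invariant in each variable, and $\delta b=c$. Alternating the values of $b$ in $y_0,\dots,y_q$ gives a primitive of $c$ with values in $L^q$. So $H_b^p(N;L^q)=0$.

Put $M^q=(L^q)^N$. By (H1) and (H3),
$$H_b^*(G;V)\cong\mathbb H^*(A;M^\bullet).\tag{3}$$
By naturality, (3) identifies inflation with the map $H_b^*(A;V^N)\to\mathbb H^*(A;M^\bullet)$ induced by the inclusion $V^N\subset M^0$.

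### Step 3. The $A$-modules $M^q$

Since $A$ preserves $\mu$, the map $L^2(Y^{q+1};F)\to L^1(Y^{q+1};E)$ induced by $j$ is a morphism of Banach $A$-modules. It has dense range, and its domain lies in $\mathcal B$. So $\mathcal L^q$ is a $\mathcal B$-module for $A$, and so is its weak-* closed submodule $M^q$.

We claim that
$$(M^q)^A=0\qquad\text{for }q\ge1.\tag{4}$$
Let $f\in(M^q)^A$. The operator $T:F\to L^\infty(Y^{q+1})$ given by $Tv=\langle f,jv\rangle$ is $A$-equivariant. By Lemma 2.2, each $Tv$ has relatively compact orbit in $L^2$. By Proposition 4.1, it is constant. It is also alternating, so it is zero. Since $j$ has dense range, $f=0$.

### Step 4. Proof of part 2

Suppose that $A$ is $(\mathcal B,n)$-acyclic. By Theorem B and (4), $H_b^p(A;M^q)=0$ whenever $1\le p+q\le n$. Then (H2) and (3) give $H_b^k(G;V)=0$ for $1\le k\le n$.

Conversely, $A$ is a retract of $G$. So for every Banach $A$-module $F$, the space $H_b^k(A;F^*)$ injects into $H_b^k(G;F^*)$.

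### Step 5. Proof of part 1

Now let $V$ be semi-separable and let $A$ be $(\mathcal S,n)$-acyclic. Define $\Pi:L^q\to\ell^\infty(N^{q+1};V)$ by
$$(\Pi f)(g_0,\dots,g_q)=\int f(\tilde g_0y_0,\dots,\tilde g_qy_q)\,d\mu^{q+1}(y),$$
where $\tilde g_r\in\widetilde N$ is any lift of $g_r$. The result does not depend on the lifts, by $K$-invariance.

The map $\Pi$ is a bounded $N$-equivariant chain map between two resolutions of $V$ by $N$-acyclic modules, and it extends the identity of $V$. By (H1) and (H3), applied to the group $N$, it induces isomorphisms
$$H^q(M^\bullet)\cong H_b^q(N;V).\tag{5}$$

Since $N$ is countable, (L) has two consequences. First, $H^1(M^\bullet)=0$. Second,
$$dM^1=\{f\in M^2:\ df=0,\ \Pi f\in\delta C_b^1(N;V)\}$$
is norm closed. As $d$ is weak-* continuous, the closed range theorem shows that $dM^1$ is weak-* closed.

The subcomplex $M^0\to M^1\to dM^1\to0$ is therefore a resolution of $V^N$ by Banach $A$-modules. The quotient complex $Q^\bullet$ has terms
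$$Q^0=Q^1=0,\qquad Q^2=M^2/dM^1,\qquad Q^q=M^q\quad(q\ge3).$$
From (H1) and (3) we obtain an exact sequence
$$\cdots\to\mathbb H^{k-1}(A;Q^\bullet)\to H_b^k(A;V^N)\xrightarrow{\ \mathrm{inf}\ }H_b^k(G;V)\to\mathbb H^k(A;Q^\bullet)\to\cdots\tag{6}$$

Every $Q^q$ is semi-separable, by Step 3 and Lemma 3.1. Moreover, $(Q^q)^A=0$ for all $q$. For $q\geq 3$ this is (4). For $q=2$ it follows from the exact sequence
$$(M^2)^A\to(Q^2)^A\to H_b^1(A;dM^1),$$
whose outer terms vanish by (4) and Theorem B.

By Theorem B, we conclude that $H_b^p(A;Q^q)=0$ unless $p\ge n+1$ and $q\ge2$. By (H2), $\mathbb H^k(A;Q^\bullet)=0$ for $k\le n+2$. Part 1 now follows from (6).

### Step 6. Uncountable $I$

For each countable $A$-invariant $J\subset I$, put $N_J=\langle s_i:i\in J\rangle$ and $G_J=N_J\rtimes A$. The theorem holds for each $G_J$. Since the orbits in $I$ are countable, these subgroups satisfy the hypothesis of Lemma 2.1. This proves part 2.

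For part 1, note that $V^N$ is the annihilator of the set $\{ge-e:g\in N,\ e\in E\}$. This set has a countable dense subset, because $E$ is separable. So there is $J_0$ with $V^{N_J}=V^N$ for all $J\supset J_0$. For such $J$, the composite
$$H_b^k(A;V^N)\to H_b^k(G;V)\to H_b^k(G_J;V)$$
is the inflation for $G_J$. This gives injectivity for $k\le n+3$.

Surjectivity in degree $0$ is clear. Let $1\le k\le n+2$ and $\alpha\in H_b^k(G;V)$. After subtracting an inflated class, we may assume that $\alpha$ restricts to zero on $G_{J_0}$. For $J\supset J_0$, restriction from $G_J$ to $G_{J_0}$ is bijective in degree $k$, since both inflations are. Thus $\alpha$ restricts to zero on every such $G_J$, and Lemma 2.1 gives $\alpha=0$. ∎

### Proof of Corollary E

Let $\mathcal F$ be the free product of copies of $\Gamma$ indexed by $X$, and let $C$ be the kernel of $\mathcal F\to\bigoplus_X\Gamma$. By definition,
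$$G^W=\bigl(\mathcal F/(C\cap W(\mathcal F))\bigr)\rtimes A .$$
The kernel of $G^W\to G=\Gamma\wr_XA$ is $K_W=C/(C\cap W(\mathcal F))$. It embeds in $\mathcal F/W(\mathcal F)$, so it satisfies the laws $W$.

In part 1, $K_W$ is amenable, so $H_b^*(G^W;V)\cong H_b^*(G;V^{K_W})$ by (H3). If $V\to F^*$ witnesses that $V$ is a $\mathcal B$-module, then $V^{K_W}$ injects into $(F^*)^{K_W}$, which is the dual of a quotient of $F$. Hence $V^{K_W}$ is a $\mathcal B$-module for $G$, and Theorem A applies. The converse implication in Theorem A(2) again follows from the retraction onto $A$.

For part 2, a group satisfying a non-trivial law has $H_b^2(-;\mathbb R)=0$. This is proved in [B, §7] from a theorem of Calegari. The exact sequence
$$0\to H_b^2(G;\mathbb R)\to H_b^2(G^W;\mathbb R)\to H_b^2(K_W;\mathbb R)$$
of [M1, Ch. 12], together with Theorem A(1), gives the isomorphism.

Consequently, every homogeneous quasimorphism on $G^W$ differs by a homomorphism from the pullback of its restriction to $A$. By Bavard duality, stable commutator length vanishes exactly when all homogeneous quasimorphisms are homomorphisms. The last assertion follows. ∎

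## 6. Proof of Theorem C

### The obstruction

Apply Step 5 with $N=\bigoplus_X\Gamma$ and $V=\mathbb R$. Inflation is injective in every degree, since $A$ is a retract of $G$. By (6), its cokernel in degree $n+3$ is $\mathbb H^{n+3}(A;Q^\bullet)$.

Let $Z=\ker(Q^2\to Q^3)$, regarded as a subcomplex concentrated in degree $2$. The quotient complex $Q^\bullet/Z$ starts in degree $2$. Each of its terms admits an injective dual morphism into some $M^q$ with $q\ge3$. So its terms are semi-separable and have no non-zero invariant vectors. As in Step 5, $\mathbb H^{n+2}(A;Q^\bullet/Z)=0$. Hence
$$H_b^{n+1}(A;Z)\hookrightarrow\mathbb H^{n+3}(A;Q^\bullet).$$

The map $\Pi$ is $A$-equivariant, because $\mu$ is $A$-invariant. By (5), (L) and the open mapping theorem, $Z\cong H_b^2(N;\mathbb R)$ as Banach $A$-modules. It remains to show that $\ell^1(X)$ is an equivariant retract of this module.

Choose $\alpha\in H_b^2(\Gamma;\mathbb R)$ and a bounded functional $\phi$ with $\phi(\alpha)=1$. Let $\mathrm{pr}_x:N\to\Gamma$ and $\mathrm{in}_x:\Gamma\to N$ be the coordinate maps. For $\lambda\in\ell^1(X)$ and $\beta\in H_b^2(N;\mathbb R)$, define
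$$u(\lambda)=\sum_x\lambda_x\,\mathrm{pr}_x^*\alpha,\qquad r(\beta)=\bigl(\phi(\mathrm{in}_x^*\beta)\bigr)_{x\in X}.$$

For finite $S\subset X$, the product formula $H_b^2(\Gamma^S;\mathbb R)=\bigoplus_SH_b^2(\Gamma;\mathbb R)$ holds [M1, Ch. 12]. It shows that the pullback of $\beta$ along the diagonal $\Gamma\to\Gamma^S\subset N$ is $\sum_{x\in S}\mathrm{in}_x^*\beta$. Therefore
$$\Bigl|\sum_{x\in S}r(\beta)_x\Bigr|\le\|\phi\|\,\|\beta\|\quad\text{for all finite }S,$$
and so $\|r(\beta)\|_1\le2\|\phi\|\|\beta\|$. Thus $u$ and $r$ are morphisms of Banach $A$-modules with $ru=\mathrm{id}$. This proves the first assertion.

### The example

Let $\mathcal T$ be the $3$-regular tree, with its edges properly coloured by $1,2,3$. At each vertex, an automorphism induces a permutation of the colours. Let $A$ be the group of automorphisms for which this permutation is even at all but finitely many vertices. This is the finitely generated group $G(\mathrm{Alt}(3),\mathrm{Sym}(3))$ of [LB].

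Bargagnati and Bogliolo [BB] proved that $H_b^k(A;\mathbb R)=0$ for all $k\ge1$. Here is a short derivation. Since $\mathrm{Alt}(3)$ acts freely on the colours, the vertex stabilisers in $A$ are locally finite. Since it acts transitively, $A$ is dense in $\mathrm{Aut}(\mathcal T)$. So $H_b^*(A;\mathbb R)$ is computed by the complex of bounded invariant functions on tuples of vertices, and
$$\ell^\infty(\mathcal T^{\bullet+1})^A=\ell^\infty(\mathcal T^{\bullet+1})^{\mathrm{Aut}(\mathcal T)}.$$
The right side computes the real continuous bounded cohomology of $\mathrm{Aut}(\mathcal T)$. This vanishes in positive degrees by the theorem of Bucher and Monod [BuM].

Let $X$ be the set of oriented geodesic paths of length $2$. It is an infinite transitive $A$-set. We check that $H_b^2(A;\ell^1(X))\ne0$, using the cocycle of Monod and Shalom [MS]. For vertices $v,w$ put
$$\gamma(v,w)=\sum_x(\mathbf 1_x-\mathbf 1_{\bar x}).$$
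Here $x$ runs over the length $2$ subpaths of the geodesic from $v$ to $w$, and $\bar x$ is $x$ reversed. In the coboundary of $\gamma$ at a triple of vertices, all terms cancel except those centred at the median. So $\|\delta\gamma\|\le6$, and a choice of base vertex gives a class in $H_b^2(A;\ell^1(X))$.

The colour-preserving subgroup $\Lambda\cong\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$ of $A$ has $\mathcal T$ as its Cayley graph. Summation over the paths coloured $(1,2)$ is a $\Lambda$-invariant functional on $\ell^1(X)$. It sends the restriction of our class to the class of the quasimorphism that counts occurrences of $12$ minus occurrences of $21$ in a reduced word. This quasimorphism takes the value $m$ on $(123)^m$, while $\mathrm{Hom}(\Lambda,\mathbb R)=0$. Its class is therefore non-zero.

Since $H_b^2(F_2;\mathbb R)\neq0$, the first assertion with $n=1$ gives $H_b^4(F_2\wr_XA;\mathbb R)\neq0$. ∎

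## 7. Proof of Theorem D

Let $V=E^*$, and let $j:F\to E$ have dense range, with $F\in\mathcal R$. Represent a given class in $H_b^k(G;V)$ by an alternating cocycle $c$ [Fr, Ch. 4]. The set
$$\mathcal C=\{c+\delta b:\ b\in C_b^{k-1}(G;V),\ \|b\|\le k\|c\|\}$$
is compact in the pointwise weak-* topology. We shall find an element of $\mathcal C$ that vanishes on $N^{k+1}$.

### Step 1. Right convolutions of $c$ lie in $\mathcal C$

Let $\lambda$ be a countably supported probability measure on $G$, and let $\xi_0,\dots,\xi_k$ be independent with law $\lambda$. Put
$$(c*\lambda)(x_0,\dots,x_k)=\mathbb E\,c(x_0\xi_0,\dots,x_k\xi_k),$$
$$b(x_0,\dots,x_{k-1})=\sum_{r=0}^{k-1}(-1)^r\,\mathbb E\,c(x_0,\dots,x_r,x_r\xi_r,\dots,x_{k-1}\xi_{k-1}).$$
The cochain $b$ is equivariant, and $\|b\|\le k\|c\|$. Evaluate $\delta c=0$ on the standard triangulation of the prism between $(x_r)$ and $(x_r\xi_r)$, and take expectations. This gives $c*\lambda-c=\delta b$. Hence $c*\lambda\in\mathcal C$.

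### Step 2. For finitely generated $H\le N$, some element of $\mathcal C$ vanishes on $H^{k+1}$

Let $t_1,t_2,\dots$ be as in the hypothesis. Fix a probability measure of full support on $H$. Let $z^l_r$, for $l\ge1$ and $0\le r\le k$, be independent random elements of $H$ with this law, defined on a probability space $\Omega$. Write $z^l=(z^l_0,\dots,z^l_k)$, and put
$$g_r^m=\prod_{l\le m}t_lz_r^lt_l^{-1},\qquad\Phi_m=c(g_0^m,\dots,g_k^m).$$
The elements $g_0^m,\dots,g_k^m$ are independent and identically distributed. Since $c$ is alternating and $k\ge1$, we have $\mathbb E\,\Phi_m=0$.

Define a bounded operator
$$T:F\to L^\infty(\Omega),\qquad Tv=\lim_m\,\langle\Phi_m,jv\rangle .$$

Fix $i\le m$. The factors of $g_r^m$ commute, so
$$g_r^m=t_i\,z_r^i\,\xi_r,\qquad\text{where}\quad \xi_r=t_i^{-1}\prod_{l\le m,\ l\ne i}t_lz_r^lt_l^{-1}.$$
The elements $\xi_0,\dots,\xi_k$ are independent of each other and of $z^i$. They have a common law, which we call $\lambda_{i,m}$. By equivariance of $c$, for every $x\in H^{k+1}$,
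$$(c*\lambda_{i,m})(x)=t_i^{-1}\,\mathbb E[\Phi_m\mid z^i=x].\tag{7}$$
Put $c_i=\lim_m c*\lambda_{i,m}$. By Step 1, $c_i\in\mathcal C$.

Fix $x\in H^{k+1}$, and set
$$\chi_i=\frac{\mathbf 1_{\{z^i=x\}}}{\mathbb P(z^i=x)}-1 .$$
The functions $\chi_i$ are orthogonal and have the same $L^2$-norm, so they tend weakly to $0$ in $L^2(\Omega)$. From (7) and $\mathbb E\,\Phi_m=0$ we get, for every $v\in F$,
$$\langle c_i(x),jv\rangle=\mathbb E\bigl[\,T(t_iv)\,\chi_i\,\bigr].$$

The vectors $t_iv$ all have norm $\|v\|$. By Lemma 2.2, the functions $T(t_iv)$ lie in a compact subset of $L^2(\Omega)$. So the right side tends to $0$ as $i\to\infty$.

It follows that $c_\infty=\lim_ic_i\in\mathcal C$ satisfies $\langle c_\infty(x),jv\rangle=0$ for all $x\in H^{k+1}$ and $v\in F$. Since $j$ has dense range, $c_\infty$ vanishes on $H^{k+1}$.

### Step 3. Conclusion

For finitely generated $H\le N$, the elements of $\mathcal C$ that vanish on $H^{k+1}$ form a non-empty closed set. These sets have the finite intersection property. By compactness, some element of $\mathcal C$ vanishes on $N^{k+1}$. So $[c]$ restricts to zero on $N$.

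If $N$ is co-amenable, restriction to $N$ is injective for all dual coefficients [MP]. Hence $H_b^k(G;V)=0$.

Finally, let $G$ have commuting conjugates, and let $H\le G$ be finitely generated. Put $t_1=1$. Given $t_1,\dots,t_m$, the group $H_m=\langle t_iHt_i^{-1}:i\le m\rangle$ is finitely generated and contains $H$. Choose $t_{m+1}$ such that $t_{m+1}H_mt_{m+1}^{-1}$ commutes with $H_m$. The conjugates $t_iHt_i^{-1}$ then commute pairwise, so the theorem applies with $N=G$. ∎
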